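\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\inte}{{\rm int}\,}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{rmk}[teo]{Remark}

\title{Non-Stein quotients of complex affine space by a cyclic group.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For every $n\ge2$ we construct a proper action of $\Z$ on $\C^n$ by biholomorphisms such that $\C^n/\Z$ carries no non-zero closed positive $(1,1)$-current. In particular this quotient is neither Stein nor K\"ahler, and its meromorphic functions are constant. The action extends to a proper action of $\R$. We also construct a free and proper holomorphic $\C$-action on $\C^3$ with non-Stein orbit space. The dimensions $2$ and $3$ are the smallest possible.
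\end{abstract}

\section*{Introduction}

Let $X$ be a simply connected Stein domain of $\C^n$ and let $\Z$ act properly on $X$ by biholomorphisms. The action is free, so $X/\Z$ is a complex manifold. A basic problem, stated in this form by S. Vitali in \cite{Vit12}, is to decide whether $X/\Z$ is Stein.

The answer is positive for several classes of domains with large automorphism groups. This was proved for the unit ball by C. de Fabritiis and A. Iannuzzi (\cite{FaIa01}), for bounded homogeneous domains by C. Miebach (\cite{Mie10}), and for the crown domains of Riemannian symmetric spaces in \cite{Vit12}. In dimension two, C. Miebach and K. Oeljeklaus (\cite{MiOe09}) proved it for every simply connected bounded Stein domain, provided that the action extends to a proper $\R$-action. In the opposite direction, J. Winkelmann (\cite{Win90}) found a free $\C$-action on $\C^5$ which leads to a quotient $\C^5/\Z$ that is not holomorphically separable. Two-dimensional examples with non-Stein quotient are given in \cite[Sect.~5]{MiOe09}, but there either the manifold is not simply connected or the group is not cyclic.

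In dimension one the quotient is an open Riemann surface, hence Stein. We show that in every other dimension the answer is negative for $X=\C^n$ itself, and that the quotient may have no function theory at all. Our main result is

\begin{thmA}
For every $n\ge 2$ there is a free holomorphic action $(\varphi_t)_{t\in\C}$ of $\C$ on $\C^n$ with the following properties.
\begin{itemize}
\item[{\rm(i)}] The subgroup $\R$, and hence $\Z$, acts properly.
\item[{\rm(ii)}] The $\C$-action has a dense orbit.
\item[{\rm(iii)}] Every closed positive $(1,1)$-current on $\C^n/\Z$ is zero.
\end{itemize}
Consequently $\C^n/\Z$ contains no closed complex hypersurface and admits no K\"ahler metric. All its holomorphic, meromorphic and plurisubharmonic functions are constant.
\end{thmA}

Thus boundedness cannot be dropped from the theorem of Miebach and Oeljeklaus. We stress that Theorem A does not decide the problem for bounded domains, which is also raised in \cite{Vit12}. Quotients of bounded domains inherit the Bergman metric, and our construction cannot be carried out for them.

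For $n=2$ the main ingredient of the proof is the elementary map
$$(z,w)\longmapsto(z+\lambda aw,\;e^{aw}),\qquad a,\lambda>0 .$$
It commutes with translations in $z$, and it embeds the slab $\{|\im z|<\pi\lambda\}$ onto a Runge domain. At the same time it places the horizontal strips over $w$ and over $w+2\pi i/a$ on one complex line, at distance $2\pi\lambda$ from each other. We form a direct limit of such maps. By the Runge property the limit is $\C^2$, and real translations act properly on it. On the other hand, translations by suitable large imaginary times converge to the identity. This forces an invariant closed positive current to be a transverse measure for the orbit foliation. Finally, the expansion of the exponential rules out all such measures.

The same scheme applies to proper actions of $\C$. On $\C^2$ such an action is conjugate to a translation (Rem.~\ref{OPTIMAL}). We know of no earlier example with non-Stein orbit space below the dimension five of \cite{Win90}. One has

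\begin{thmB}
There is a free and proper holomorphic $\C$-action on $\C^3$ whose orbit space is a non-Stein surface. In particular the action is not conjugate to a translation.
\end{thmB}

Several of our tools have well-known origins. Non-Stein increasing unions of Stein manifolds go back to J. E. Forn\ae ss (\cite{For76}). E. F. Wold (\cite{Wol10}) constructed a non-Stein increasing union of copies of $\C^2$, and showed that such a union is $\C^2$ when the inclusions are Runge. L. Boc Thaler and F. Forstneri\v c (\cite{BoFo16}) obtained such unions without non-constant holomorphic functions. Our Proposition~\ref{LIMIT} is a variant of Wold's criterion, and the orbit space in Theorem B is built in the same way as his surface. Here both phenomena occur at once: the union is Runge, while the induced union of quotients is not. Producing recurrence as a limit of conjugates of a standard action is in the spirit of D. V. Anosov and A. B. Katok (\cite{AnKa70}). The monotonicity of the moment map in the imaginary direction is used in \cite{MiOe09}.

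The paper is organized as follows. In Section 1 we recall the Anders\'en--Lempert theorem and give a criterion for a direct limit to be $\C^n$. The basic embedding is studied in Section 2, and the action is constructed in Section 3. Theorem A is proved in Section 4 and Theorem B in Section 5.

\section{Preliminaries.}

Throughout $n\ge2$, and $\B_r$ is the open Euclidean ball of radius $r$ about the origin of $\C^n$. A domain of $\C^n$ is \emph{Runge} if every holomorphic function on it is a locally uniform limit of polynomials. We will use the following theorem of E. Anders\'en and L. Lempert.

\begin{teo}\label{AL}{\rm(\cite[Thm.~2.1]{AnLe92})}
Let $\Omega\subset\C^n$ be a convex domain and let $\iota:\Omega\to\C^n$ be an injective holomorphic map with Runge image. Then $\iota$ is a locally uniform limit of automorphisms of $\C^n$.
\end{teo}

If automorphisms $G_\nu$ converge to $\iota$ on $\Omega$, then $G_\nu^{-1}\to\iota^{-1}$ locally uniformly on $\iota(\Omega)$, by Rouch\'e's theorem. Taking $H'=H\circ G_\nu^{-1}$ with $\nu$ large, one obtains

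\begin{lemma}\label{APPROX}
Let $\iota$ be as in Theorem~\ref{AL}, let $K\subset\Omega$ be compact and let $\varepsilon>0$. For every $H\in\Aut(\C^n)$ there is $H'\in\Aut(\C^n)$ such that $|H'\circ\iota-H|<\varepsilon$ on $K$.
\end{lemma}

Now let $U_j\subset\C^n$, $j\ge1$, be domains and let $\iota_j:U_j\to U_{j+1}$ be injective holomorphic maps. Their \emph{direct limit} is a connected complex manifold $X$ with open embeddings $\chi_j:U_j\to X$ such that $\chi_{j+1}\circ\iota_j=\chi_j$ and $X=\bigcup_j\chi_j(U_j)$.

\begin{prop}\label{LIMIT}
Assume that there are compact convex sets $K_j\subset U_j$ and automorphisms $H_j$ of $\C^n$ such that, for all $j$,
\begin{itemize}
\item[{\rm(a)}] $\iota_j(K_j)\subset\inte K_{j+1}$, and the sets $\chi_j(K_j)$ cover $X$;
\item[{\rm(b)}] $\overline{\B}_{j+1}\subset H_j(\inte K_j)$;
\item[{\rm(c)}] $|H_{j+1}\circ\iota_j-H_j|<2^{-j-2}$ on $K_j$.
\end{itemize}
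Then the maps $F_j:=H_j\circ\chi_j^{-1}$ converge to a biholomorphism $F:X\to\C^n$, and
\begin{equation}\label{CLOSE}
|F-F_j|\le2^{-j-1}\quad\text{on }\chi_j(K_j).
\end{equation}
\end{prop}

\begin{proof}
By (a) and (c) the $F_j$ converge locally uniformly to a holomorphic map $F$ which satisfies (\ref{CLOSE}). By (b) the map $G:=F\circ\chi_j\circ H_j^{-1}$ is defined on $\overline\B_{j+1}$, and there $|G(x)-x|<1$. For $y\in\B_j$, the map $x\mapsto y+x-G(x)$ sends $\overline\B_{j+1}$ into itself. A fixed point of it solves $G(x)=y$. Hence $F$ is surjective, and so its Jacobian does not vanish identically. Since the $F_j$ are injective, Hurwitz's theorem shows that $F$ is injective.
\end{proof}

\section{An equivariant embedding of a slab.}

Set $d:=n-1$ and write the points of $\C^n$ as $(z,w)$, with $z\in\C$ and $w=(w_1,\dots,w_d)$. Let $e_1=(1,0,\dots,0)\in\C^d$. For $R>1$ define
$$U(R):=\{|\im z|<R,\ \max_k|w_k|<R\},$$
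$$K(R):=\{|z|\le R-1,\ \max_k|w_k|\le R-1\}.$$

\begin{lemma}\label{FOLD}
Let $a,\lambda>0$. The map $(z,w)\mapsto(z+\lambda aw,e^{aw})$ is injective on the slab $\{|\im z|<\pi\lambda\}\subset\C^2$, and the image of the slab is a Runge domain.
\end{lemma}

\begin{proof}
The map is the composition of the three maps
$$(z,w)\mapsto(z,z+\lambda aw),\qquad (z,v)\mapsto(e^{-z/\lambda},v),\qquad (s,v)\mapsto(v,se^{v/\lambda}).$$
The first is a linear automorphism which preserves the slab. The second maps the slab biholomorphically onto $(\C\setminus(-\infty,0])\times\C$, which is Runge. The third is an automorphism of $\C^2$.
\end{proof}

\begin{prop}\label{EMBED}
Let $R>1$ and $a>0$. There are positive numbers $\lambda_1=R,\lambda_2,\dots,\lambda_d$ such that the entire map
$$\iota(z,w):=\Big(z+a\sum_k\lambda_kw_k,\;e^{aw_1},\dots,e^{aw_d}\Big)$$
has the following properties.
\begin{itemize}
\item[{\rm(i)}] It is injective on $U(R)$ and commutes with translations in $z$.
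\item[{\rm(ii)}] $\iota\big(z,w+\frac{2\pi i}{a}e_1\big)=\iota(z,w)+(2\pi iR,0)$.
\item[{\rm(iii)}] For every $H\in\Aut(\C^n)$ and $\varepsilon>0$ there is $H'\in\Aut(\C^n)$ with $|H'\circ\iota-H|<\varepsilon$ on $K(R)$.
\end{itemize}
\end{prop}

\begin{proof}
Let $\sigma_k$ act on $(z,w_k)$ as in Lemma~\ref{FOLD}, with $\lambda=\lambda_k$, and fix the other coordinates. Then $\iota=\sigma_d\circ\dots\circ\sigma_1$. The function $|\im z|$ is bounded on $\sigma_{k-1}\circ\dots\circ\sigma_1(U(R))$. So we can choose $\lambda_k$ inductively in such a way that this set lies in $\{|\im z|<\pi\lambda_k\}$. For $k=1$ the value $\lambda_1=R$ is admissible. Now (i) follows from Lemma~\ref{FOLD}, and (ii) is immediate. For (iii), apply Lemma~\ref{APPROX} successively to $\sigma_1,\dots,\sigma_d$, each time with error $\varepsilon/d$.
\end{proof}

\section{Construction of the action.}\label{CONSTRUCTION}

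We choose inductively numbers $R_j,\delta_j,a_j>0$, maps $\iota_j$ and automorphisms $H_j$. The following notation will be used:
$$U_j:=U(R_j),\qquad K_j:=K(R_j),\qquad \ell_j:=2\pi/a_j,\qquad p_j(\zeta):=e^{a_j\zeta},$$
$$\Delta_j:=\{\zeta\in\C:|\zeta|<R_j\},\qquad\Delta_j':=\{\zeta\in\C:|\zeta|\le R_j-1\}.$$
For $h<j$ put $p_{h,j}:=p_{j-1}\circ\dots\circ p_h$, and let $p_{j,j}$ be the identity. These are entire functions without critical points.

Start with $R_1=4$ and $H_1={\rm id}$. Once $R_j$, $H_j$ and the data of smaller index are fixed, make the following choices in order.

\begin{itemize}
\item[(1)] Choose $\delta_j\in(0,1)$ with the following property. For $h\le j$, every $\zeta\in\Delta_h'$ has a neighborhood in $\Delta_h$, of diameter less than $1/j$, which $p_{h,j}$ maps biholomorphically onto the disc of radius $10\delta_j$ about $p_{h,j}(\zeta)$. This is possible because $\Delta_h'$ is compact.

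\item[(2)] Choose $a_j$ so large that
$$\ell_j\le\delta_j,\qquad e^{a_j\delta_j}\ge3j+1,\qquad \ell_j\le e^{-a_{j-1}R_{j-1}}\ \text{ if }j>1,$$
and $|H_j(z,w+i\ell_je_1)-H_j(z,w)|<2^{-j}$ on $K_j$.

\item[(3)] Let $\iota_j$ be the map of Proposition~\ref{EMBED} for $R=R_j$ and $a=a_j$. Choose $H_{j+1}\in\Aut(\C^n)$ with $|H_{j+1}\circ\iota_j-H_j|<2^{-j-2}$ on $K_j$.

\item[(4)] Choose $R_{j+1}\ge R_j+1$ so large that $\overline\B_{j+2}\subset H_{j+1}(\inte K_{j+1})$, and that all coordinates of $\iota_j(z,w)$ have modulus at most $R_{j+1}-3$ whenever $|z|\le R_j$ and $\max_k|w_k|\le R_j$.
\end{itemize}

By (4) one has $p_j(\overline{\Delta}_j)\subset\Delta'_{j+1}$ and
\begin{equation}\label{ROOM}
\iota_j(K_j)+(t,0)\subset\inte K_{j+1}\qquad\text{for all }t\in\C,\ |t|\le1 .
\end{equation}
Moreover, $\iota_j(U_j)$ is contained in the union of the translates $K_{j+1}+(t,0)$ with $t\in\R$. In particular $\iota_j(U_j)\subset U_{j+1}$.

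Let $X$ be the direct limit of the maps $\iota_j:U_j\to U_{j+1}$. The vector field $\partial/\partial z$ is preserved by every $\iota_j$, so it defines a holomorphic vector field $\xi$ on $X$.

\begin{prop}\label{ACTION}
The manifold $X$ is biholomorphic to $\C^n$. The field $\xi$ generates a free holomorphic $\C$-action $(\varphi_t)$, whose restriction to $\R$ is proper. Moreover
\begin{equation}\label{RIGID}
\varphi_{2\pi iR_j}\longrightarrow{\rm id}\qquad\text{locally uniformly, as }j\to\infty .
\end{equation}
\end{prop}

\begin{proof}
Each $U_j$ is invariant under real translations in $z$. Hence the flow $\varphi_t$ exists on $X$ for all real $t$. Every compact subset of $X$ lies in some $\chi_j(U_j)$, so this $\R$-action is proper.

Every point of $X$ is a real translate of a point of some $\chi_j(K_j)$. By (\ref{ROOM}), the map $\varphi_t$ sends $\chi_j(K_j)$ into $\chi_{j+1}(K_{j+1})$ for $t\in[-1,1]$. Thus the sets $\chi_j(K_j)$ cover $X$, and Proposition~\ref{LIMIT} gives a biholomorphism $F:X\to\C^n$.

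By (\ref{ROOM}) again, the integral curve of $\xi$ through any point of $X$ exists for all complex $t$ with $|t|\le1$. So $\xi$ is complete in complex time. Suppose that $\varphi_t(x)=x$. The compact set $\{\varphi_{st}(x):0\le s\le1\}$ lies in some chart $\chi_j(U_j)$, where it is a straight segment from a point $(z,w)$ to $(z+t,w)$. Hence $t=0$, and the action is free.

Finally let $j\ge2$ and $x\in\chi_{j-1}(K_{j-1})$, and write $x=\chi_j(z,w)$. By (4) and $\ell_j<1$, both $(z,w)$ and $(z,w+i\ell_je_1)$ belong to $K_j$. By Proposition~\ref{EMBED}(ii), their images in the convex set $U_{j+1}$ differ by $(2\pi iR_j,0)$. Therefore
$$\varphi_{2\pi iR_j}(x)=\chi_j(z,w+i\ell_je_1).$$
Now (2) and (\ref{CLOSE}) give $|F(\varphi_{2\pi iR_j}(x))-F(x)|\le2^{1-j}$, which proves (\ref{RIGID}).
\end{proof}

\begin{prop}\label{DENSE}
The $\C$-action on $X$ has a dense orbit.
\end{prop}

\begin{proof}
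By Baire's theorem it is enough to show that any two non-empty invariant open sets meet. Let $O$ be such a set. Then $\chi_j^{-1}(O)=\{|\im z|<R_j\}\times O_j$ for an open set $O_j\subset\Delta_j^d$. The map $p_j$, applied in each coordinate, sends $O_j$ into $O_{j+1}$.

For some $h$ the set $O_h$ contains a product of open discs $D_k\subset\Delta_h'$. By (1), for all large $j$ each set $p_{h,j}(D_k)$ contains a disc of radius $10\delta_j$. By (2), the image of this disc under $p_j$ contains an annulus $\{\rho\le|\zeta|\le2\rho\}$ with $\rho\ge\ell_{j+1}$. The annulus contains a segment of the imaginary axis of length $\ell_{j+1}$, and $p_{j+1}$ maps this segment onto the unit circle. Hence $(1,\dots,1)\in O_{j+2}$ for all large $j$. This holds for every $O$, and the claim follows.
\end{proof}

\section{The quotient by the cyclic group.}

We keep the notation of Section~\ref{CONSTRUCTION}. Let ${\rm pr}(z,w):=w$, and let $P_j:\Delta_j^d\to\Delta_{j+1}^d$ be the local biholomorphism which acts as $p_j$ in each coordinate.

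\subsection{Reduction to transverse currents.}

\begin{prop}\label{BASIC}
Let $T$ be a closed positive $(1,1)$-current on $X$ which is invariant under $\varphi_t$ for all $t\in\R$. Then there are closed positive $(1,1)$-currents $S_j$ on $\Delta_j^d$ such that
$$\chi_j^*T={\rm pr}^*S_j\qquad\text{and}\qquad S_j=P_j^*S_{j+1}.$$
\end{prop}

\begin{proof}
Let $V$ and $W$ be the real vector fields which generate the flows $\varphi_s$ and $\varphi_{is}$, $s\in\R$. In every chart $U_j$ they are $\partial/\partial x$ and $\partial/\partial y$, where $z=x+iy$. Since $T$ is closed and invariant under the flow of $V$, Cartan's formula shows that the contraction of $T$ with $V$ is closed. As $X\cong\C^n$, this contraction equals $d\mu$ for a real distribution $\mu$.

Let $i\,T_{z\bar z}\,dz\wedge d\bar z$ be the $dz\wedge d\bar z$-component of $T$ in a chart. Then
$$W\mu=T(V,W)=2\,T_{z\bar z}\ge0 .$$
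Let $g$ be a non-negative, compactly supported, smooth form of top degree on $X$. The function
$$f(s):=\langle\varphi_{is}^*\mu,g\rangle,\qquad s\in\R,$$
is smooth, and $f'(s)=\langle\varphi_{is}^*(W\mu),g\rangle\ge0$.

By (\ref{RIGID}) the maps $\varphi_{2\pi iR_j}$ converge to the identity locally uniformly. So do their inverses, and by Cauchy's estimates the derivatives converge as well. Hence $(\varphi_{2\pi iR_j})_*g\to g$ as test forms, and $f(2\pi R_j)\to f(0)$. Since $f$ is non-decreasing and $R_j\to\infty$, it is constant on $[0,\infty)$. Thus $\langle W\mu,g\rangle=f'(0)=0$ for all $g$, that is, $T_{z\bar z}=0$.

By positivity, all coefficients of $T$ involving $dz$ or $d\bar z$ vanish. The equation $dT=0$ then shows that the remaining coefficients do not depend on $z$. This gives the currents $S_j$. The last identity follows from ${\rm pr}\circ\iota_j=P_j\circ{\rm pr}$.
\end{proof}

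\subsection{Transverse measures.}

\begin{defi}
A sequence $(m_j)_{j\ge h}$ of locally finite positive Borel measures on the discs $\Delta_j$ is \emph{compatible} if $m_j(E)=m_{j+1}(p_j(E))$ for every Borel set $E\subset\Delta_j$ on which $p_j$ is injective.
\end{defi}

We record two properties of a compatible sequence. First, each $m_j$ is finite. Indeed $p_j(\overline\Delta_j)$ is compact in $\Delta_{j+1}$, and $\Delta_j$ is a finite union of Borel sets on which $p_j$ is injective. Second, since $p_j$ has period $i\ell_j$, one has
\begin{equation}\label{PERIOD}
m_j(E+ic)=m_j(E)\qquad\text{if }c\in\ell_j\Z\text{ and }E,\ E+ic\subset\Delta_j .
\end{equation}

In the sequel squares are closed and have sides parallel to the axes. For a square $Q$, let $Q^*$ be the concentric square whose side is five times as long.

\begin{lemma}\label{SQUARE}
Let $(m_j)$ be compatible, and let $Q$ be a square of side $\delta_j$ with $Q^*\subset\Delta_j$. Then $j\,m_j(Q)\le m_j(Q^*)$.
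\end{lemma}

\begin{proof}
Write $Q=[r-\delta_j,r]+i[s,s+\delta_j]$. Since $\ell_j\le\delta_j$, we can cover $[s,s+\delta_j]$ by disjoint half-open intervals $I$ of length $\ell_j$ which are contained in $[s,s+2\delta_j]$. For each of them put
$$E_I:=[r-\delta_j,r]+iI,\qquad E_I':=[r,r+\delta_j]+iI .$$
The sets $E_I$ cover $Q$, and the sets $E'_I$ are disjoint subsets of $Q^*$. So it is enough to prove that $j\,m_j(E_I)\le m_j(E_I')$.

Let $\rho:=e^{a_jr}$. The map $p_j$ is injective on $E_I$ and on $E_I'$, and
$$p_j(E_I)\subset D:=\{|\zeta|\le\rho\},\qquad p_j(E_I')=A:=\{\rho\le|\zeta|\le\rho\,e^{a_j\delta_j}\}.$$
Both $D$ and $A$ lie in $\Delta_{j+1}$. By (2) one has $\ell_{j+1}\le e^{-a_jR_j}\le\rho$, so there is $c\in\ell_{j+1}\Z$ with $2\rho<c\le3\rho$. The discs $D+i\nu c$, for $\nu=1,\dots,j$, are pairwise disjoint. They are contained in $A$, because $e^{a_j\delta_j}\ge3j+1$. By (\ref{PERIOD}) they all have the same $m_{j+1}$-measure as $D$. Therefore
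$$j\,m_j(E_I)\le j\,m_{j+1}(D)\le m_{j+1}(A)=m_j(E_I').\qedhere$$
\end{proof}

\begin{prop}\label{ZERO}
If $(m_j)_{j\ge h}$ is compatible, then $m_h=0$.
\end{prop}

\begin{proof}
Fix $j\ge h$ and tile $\C$ by squares of side $\delta_j$. Given $\zeta\in\Delta_h'$, choose a tile $Q$ containing $p_{h,j}(\zeta)$. Then $Q^*$ lies in the disc of radius $10\delta_j$ about $p_{h,j}(\zeta)$. By (1), the branch of $p_{h,j}^{-1}$ through $\zeta$ lifts $Q\subset Q^*$ to sets $\widetilde Q\subset\widetilde Q^*\subset\Delta_h$. Compatibility and Lemma~\ref{SQUARE} give
$$j\,m_h(\widetilde Q)=j\,m_j(Q)\le m_j(Q^*)=m_h(\widetilde Q^*).$$

As $\zeta$ varies, the sets $\widetilde Q$ cover $\Delta_h'$. Two lifts of the same square $Q^*$ are equal or disjoint, and a point of $\C$ belongs to at most $36$ of the squares $Q^*$. Hence a point of $\Delta_h$ belongs to at most $36$ of the distinct sets $\widetilde Q^*$. Summing over these sets we obtain
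$$j\,m_h(\Delta_h')\le36\,m_h(\Delta_h).$$
The right-hand side is finite and does not depend on $j$. So $m_h(\Delta_h')=0$.

The same argument with $h+1$ in place of $h$ gives $m_{h+1}(\Delta_{h+1}')=0$. Since $p_h(\Delta_h)\subset\Delta'_{h+1}$, it follows that $m_h=0$.
\end{proof}

\subsection{The main result.}

\begin{proof}[Proof of Theorem A]
Identify $X$ with $\C^n$ by Proposition~\ref{ACTION}. That proposition and Proposition~\ref{DENSE} give the free $\C$-action, together with (i) and (ii).

For (iii), let $T_0$ be the pull-back to $X$ of a closed positive $(1,1)$-current on $X/\Z$. The average
$$T:=\int_0^1\varphi_t^*T_0\,dt$$
is closed, positive and $\R$-invariant. For a positive test form $g$ the function $t\mapsto\langle\varphi_t^*T_0,g\rangle$ is continuous and non-negative. Hence $T=0$ implies $T_0=0$. So it is enough to show that the currents $S_j$ associated to $T$ by Proposition~\ref{BASIC} vanish.

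If $d=1$, the $S_j$ form a compatible sequence of measures, and Proposition~\ref{ZERO} applies directly.

Let $d>1$ and fix $h$. Let $\gamma_h$ be a non-negative, compactly supported, smooth form of top degree in the variables $(w_2,\dots,w_d)\in\Delta_h^{d-1}$. For $j\ge h$, define $\gamma_{j+1}$ as the push-forward of $\gamma_j$ under the local biholomorphism $p_j\times\dots\times p_j$. It is a form of the same kind on $\Delta_{j+1}^{d-1}$. Set
$$m_j(E):=\int_{E\times\Delta_j^{d-1}}S_j\wedge\gamma_j,\qquad E\subset\Delta_j .$$
Since $S_j=P_j^*S_{j+1}$, the change of variables formula shows that $(m_j)_{j\ge h}$ is compatible. Thus $m_h=0$ for every choice of $\gamma_h$. This means that the coefficient of $dw_1\wedge d\bar w_1$ in $S_h$ vanishes. The same argument applies to each variable $w_k$, and by positivity $S_h=0$. This proves (iii).

A K\"ahler form and the current of integration over a closed hypersurface are non-zero closed positive $(1,1)$-currents, so neither exists on $X/\Z$. A non-constant meromorphic function would have a non-empty level hypersurface. Finally, let $u\not\equiv-\infty$ be plurisubharmonic on $X/\Z$. By (iii) both $u$ and $e^u$ are pluriharmonic. Hence $\partial u\wedge\bar\partial u=0$, and $u$ is constant.
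\end{proof}

\begin{rmk}
The quotient $X/\Z$ is the increasing union of the open sets $\chi_j(U_j)/\Z$, each of which is the product of an annulus and a polydisc. So every compact subset of the quotient has a Stein neighborhood. In particular the quotient contains no compact analytic set of positive dimension.
\end{rmk}

\section{A proper $\C$-action on $\C^3$.}

We need the following result of Wold, which is based on an example of G. Stolzenberg.

\begin{teo}\label{WOLD}{\rm(\cite{Wol08}, cf.~\cite{BoFo16})}
There is a compact set $\Sigma\subset\C^*\times\C$ with the following properties. Its polynomial hull contains the origin of $\C^2$, and every non-empty open subset of $\C^*\times\C$ contains $\psi(\Sigma)$ for some $\psi\in\Aut(\C^*\times\C)$.
\end{teo}

Write the points of $\C^3$ as $(t,x)$ with $x\in\C^2$, and let $D(r):=\{x\in\C^2:|x|<r\}$.

\begin{lemma}\label{GRAPH}
Let $\theta=(\theta_1,\theta_2)$ be the composition of a translation which moves $\overline{D(R)}$ into $\C^*\times\C$ with an automorphism of $\C^*\times\C$. Let $\lambda>R\max_{\overline{D(R)}}|\theta_1|$. Then
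$$\iota(t,x):=\big(t+\lambda/\theta_1(x),\,\theta(x)\big)$$
is injective on $\C\times D(R)$, and it maps $\{|t|<R\}\times D(R)$ onto a Runge domain.
\end{lemma}

\begin{proof}
Injectivity is clear. By the Oka--Weil theorem it is enough to show that, for $r<R$, the compact set
$$L:=\iota\big(\{|t|\le r\}\times\overline{D(r)}\big)=\big\{(t,y):y\in\theta(\overline{D(r)}),\ |t-\lambda/y_1|\le r\big\}$$
is polynomially convex.

On $L$ one has $|ty_1-\lambda|\le c\lambda$ for some $c<1$, and this inequality persists on the polynomial hull $\widehat L$. Hence $y_1\ne0$ on $\widehat L$. Moreover, by the geometric series, $1/y_1=t/(ty_1)$ is a uniform limit of polynomials on $\widehat L$. Expanding in Laurent series, we see that the same is true for every holomorphic function $g$ on $\C\times\C^*\times\C$. Therefore $|g|\le\max_L|g|$ on $\widehat L$.

Let $(t,y)\in\widehat L$. The set $\theta(\overline{D(r)})$ is holomorphically convex in $\C^*\times\C$, being the image of a convex set under an automorphism. So it contains $y$. The choice $g=t-\lambda/y_1$ then shows that $(t,y)\in L$.
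\end{proof}

\begin{proof}[Proof of Theorem B]
We construct a direct limit with
$$U_j:=\C\times D(R_j),\qquad K_j:=\{|t|\le R_j-1,\ |x|\le R_j-1\}.$$
Start with $R_1=4$, $H_1={\rm id}$ and $Q_1:=\overline{D(1)}$.

Suppose that $R_j$, $H_j$ and a compact set $Q_j\subset D(R_j)$ with non-empty interior are given. Translate $\overline{D(R_j)}$ into $\C^*\times\C$. By Theorem~\ref{WOLD}, some automorphism $\psi$ of $\C^*\times\C$ moves $\Sigma$ into the translate of $Q_j$. Let $\theta^{(j)}$ be the translation followed by $\psi^{-1}$, and put $Q_{j+1}:=\theta^{(j)}(Q_j)$. Then $\Sigma\subset Q_{j+1}$.

Let $\iota_j$ be the map of Lemma~\ref{GRAPH} for $\theta^{(j)}$ and $R_j$. By Lemma~\ref{APPROX} there is $H_{j+1}\in\Aut(\C^3)$ with $|H_{j+1}\circ\iota_j-H_j|<2^{-j-2}$ on $K_j$. Choose $R_{j+1}$ so large that $\overline\B_{j+2}\subset H_{j+1}(\inte K_{j+1})$ and
$$\iota_j\big(\{|t|\le R_j\}\times\overline{D(R_j)}\big)\subset\{|t|\le R_{j+1}-3,\ |x|\le R_{j+1}-3\}.$$

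Let $X$ be the direct limit of the maps $\iota_j$, and let $Y$ be the direct limit of the maps $\theta^{(j)}:D(R_j)\to D(R_{j+1})$. The $\iota_j$ commute with all complex translations in $t$. Hence $X\to Y$ is a holomorphic principal $\C$-bundle, and the $\C$-action on $X$ is free and proper. The inclusion (\ref{ROOM}) holds here too, and every point of $X$ is a translate of a point of some $\chi_j(K_j)$. So these sets cover $X$, and $X\cong\C^3$ by Proposition~\ref{LIMIT}.

It remains to show that $Y$ is not Stein. All the $Q_j$ represent the same compact subset $Q$ of $Y$. Let $q_j\in Y$ be the origin of the chart $D(R_{j+1})$. On this ball every holomorphic function on $Y$ is a locally uniform limit of polynomials. Since $\Sigma\subset Q_{j+1}$, the point $q_j$ belongs to the holomorphic hull of $Q$ in $Y$. But $q_j$ does not lie in the chart $D(R_j)$, because $\theta^{(j)}$ takes its values in $\C^*\times\C$. So the hull of $Q$ is not compact.
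\end{proof}

\begin{rmk}\label{OPTIMAL}
The dimension in Theorem B cannot be lowered. A proper holomorphic $\C$-action on $\C^2$ is free, and it makes $\C^2$ a principal $\C$-bundle over a contractible Riemann surface. This surface is Stein, so the bundle is trivial. By Liouville's theorem the surface is $\C$. Hence the action is conjugate to a translation.
\end{rmk}

\end{document}
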